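\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.55cm,right=2.55cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Uniform estimates for cscK metrics near the canonical class]
{A short proof of the uniform estimates for cscK metrics near the canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with semiample canonical bundle and let $\gamma$ be a K\"ahler class. Guo, Jian, Shi and Song showed that the potentials, normalized volume forms and diameters of the cscK metrics in $K_X+t\gamma$ stay bounded as $t\to0$, and that the normalized volumes of balls do not collapse. We give a short proof of these estimates. It uses no $J$-equation, Sobolev inequality, Green's function or iteration.
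\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the work of Chen--Cheng \cite{CC}, a K\"ahler class with proper $K$-energy contains a metric of constant scalar curvature (cscK). Jian--Shi--Song \cite{JSS} verified this condition near a semiample canonical class, and Sj\"ostr\"om Dyrefelt \cite{SD} extended their result to nef canonical classes. The resulting metrics degenerate as their class approaches $K_X$, and one would like to control them uniformly.

Let $X$ be a connected compact K\"ahler manifold of dimension $n$ with $K_X$ semiample. We also write $K_X$ for the class $-2\pi c_1(X)$. Fix a K\"ahler class $\gamma$. For small $t>0$, let $\omega_t$ be the unique cscK metric in $K_X+t\gamma$ provided by \cite{JSS}. When $X$ is of general type, Liu \cite{Liu} proved smooth convergence of $\omega_t$ on a Zariski open set, and Guo--Phong--Song--Sturm \cite{GPSS22} bounded the diameter. Otherwise the volume tends to zero. The following theorem of Guo--Jian--Shi--Song \cite[Theorem 1.1]{GJSS} covers all cases.

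\begin{theorem}\label{thm:main}
Let $X$ and $\gamma$ be as above. There is $\delta=\delta(X,\gamma)>0$ such that the unique cscK metrics $\omega_t\in K_X+t\gamma$ of \cite{JSS} are defined for $0<t<\delta$ and have the following property. For every $\alpha>2n$ there is $C=C(X,\gamma,\alpha)$ with
\begin{equation}\label{eqn:main}
\diam(X,\omega_t)\le C,\qquad
\frac{\vol_{\omega_t}(B_{\omega_t}(x,R))}{\vol_{\omega_t}(X)}\ge C^{-1}R^\alpha
\end{equation}
for all $t\in(0,\delta)$, $x\in X$ and $R\in(0,1]$. In particular, $\{(X,\omega_t)\}_{0<t<\delta}$ is Gromov--Hausdorff precompact.
\end{theorem}

In \cite{GJSS} this is stated for some exponent $\alpha(n)$; the range $\alpha>2n$ follows from their estimates and \cite{GT}. Theorem \ref{thm:main} and the $L^\infty$ estimates behind it (Theorem \ref{thm:tech} below) are the starting point of the recent work of Fong--Liu \cite{FL}, who show that $(X,\omega_t)$ converges to the canonical model of $X$.

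The purpose of this note is to give a short proof of both theorems. It has the same three stages as the proof in \cite{GJSS}, and each stage is simplified.

\emph{The entropy bound.} In \cite{GJSS} one solves a perturbed $J$-equation by \cite{SW}, checks a uniform cone condition, and bounds the solution by a Moser iteration based on the Sobolev inequality of \cite{GPSS23}. One also needs the theorem that cscK metrics minimize the $K$-energy. We replace all of this by differentiating three integrals along one smooth path, Chen's $\varepsilon$-geodesic with $\varepsilon=1$. The convexity computations go back to Mabuchi \cite{M} and Chen \cite{Ch1,Ch2}. Our observation is that the \emph{initial slope} of the $J$-functional along this path already has a good lower bound, so there is no need to find a minimizer. The slope bound comes from the same rank considerations as the cone condition of \cite{JSS}.

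\emph{The $L^\infty$ estimates.} Here we follow \cite{GJSS} in using the auxiliary Monge--Amp\`ere equation of Chen--Cheng \cite{CC}, in the form given by Guo--Phong \cite{GP}. Our test function is simpler, and the maximum principle takes the place of the mean value inequality of \cite{GPSS22}.

\emph{The geometric estimates.} These are quoted in \cite{GJSS} from the Green's function theory of \cite{GPSS22}; see \cite{GT,Vu,ZZ} for later approaches and refinements. We prove them directly. As in \cite{GPSS22,GT}, a bounded Monge--Amp\`ere potential serves as a subsolution of a Laplace equation. We insert it into Barta's classical eigenvalue argument \cite{Ba}, which gives an inequality of Faber--Krahn type after one integration by parts. That such inequalities bound the volume of balls from below is due to Carron \cite{Ca}. In \cite{ZZ} a Faber--Krahn inequality is derived instead from Green's function estimates.

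Apart from the existence and uniqueness of $\omega_t$ (see Remark \ref{rem:existence}) and Gromov's precompactness criterion, we quote only standard results on plurisubharmonic functions and the Monge--Amp\`ere equation. They are stated as (A), (B) and (C) below.

In \S\ref{sec:reduction} we deduce Theorem \ref{thm:main} from the $L^\infty$ estimates. The entropy is bounded in \S\ref{sec:entropy}, and the $L^\infty$ estimates are proved in \S\ref{sec:Linfty}.

\section{Reduction to $L^\infty$ estimates for the cscK system}\label{sec:reduction}

Pulling back a multiple of the Fubini--Study form by a pluricanonical map, we obtain a smooth closed form $\eta\ge0$ in $K_X$. Let $\kappa$ be its maximal rank, which is the Kodaira dimension of $X$. By \cite{Y} there is a K\"ahler metric $\theta\in\gamma$ with $\ric(\theta)=-\eta$. For $0<t\le1$ put
\[
\nu=\frac{\theta^n}{\int_X\theta^n},\qquad
\theta_t=\eta+t\theta,\qquad
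V_t=\int_X\theta_t^n,\qquad
a_t=\frac n{V_t}\int_X\eta\wedge\theta_t^{n-1}.
\]
We use the conventions $\Delta_\omega f=\tr_\omega\ddbar f$ and $|\nabla f|_\omega^2=\tr_\omega(i\partial f\wedge\bar\partial f)$. The letter $C$ denotes positive constants that do not depend on $t$. They depend only on $X,\theta,\eta$ and, in the proof of Theorem \ref{thm:main}, on $\alpha$.

\begin{lemma}\label{lem:rank}
For $0<t\le 1$ we have $\tr_{\theta_t}\eta\le\kappa$, $\ 0\le a_t\le\kappa$ and $\theta_t^n\le CV_t\nu$. Moreover, $a_t\to\kappa$ as $t\to0$.
\end{lemma}

\begin{proof}
The eigenvalues of $\eta$ with respect to $\theta_t$ lie in $[0,1]$, and at most $\kappa$ of them are nonzero. This bounds $\tr_{\theta_t}\eta$ and its average $a_t$. Next,
\[
\theta_t^n=\sum_{k=0}^\kappa\binom nk t^{n-k}\,\eta^k\wedge\theta^{n-k}\le Ct^{n-\kappa}\nu .
\]
Since $\int_X\eta^\kappa\wedge\theta^{n-\kappa}>0$, the polynomial $V_t$ has nonnegative coefficients and its lowest term has degree exactly $n-\kappa$. Hence $V_t\ge C^{-1}t^{n-\kappa}$, and $n-a_t=t\frac{d}{dt}\log V_t\to n-\kappa$.
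\end{proof}

We recall two standard results. Both are uniform in $t\in(0,1]$.

\smallskip
\noindent\textbf{(A)} (H\"ormander, Tian \cite{Ti}; note that $\theta_t\le\theta_1$.) \emph{There are $\beta\in(0,1]$ and $C$ such that $\int_Xe^{-\beta u}d\nu\le C$ for every $\theta_t$-plurisubharmonic function $u$ with $\sup_Xu=0$.}

\smallskip
\noindent\textbf{(B)} (Yau \cite{Y}; Ko\l odziej \cite{K} and \cite{DP,EGZ}; see \cite[Theorem 1.1]{DGG}.) \emph{If $g>0$ is smooth and $\int_Xg\,d\nu=1$, there is a unique smooth $u$ with
\[
(\theta_t+\ddbar u)^n=V_t\,g\,\nu,\qquad \theta_t+\ddbar u>0,\qquad \sup_Xu=0.
\]
If $\|g\|_{L^p(\nu)}\le L$ for some $p>1$, then $\|u\|_{L^\infty}\le C(X,\theta,\eta,p,L)$.}

\smallskip
Using Lemma \ref{lem:rank}, we fix $\delta\in(0,1]$, no larger than the threshold of \cite{JSS}, such that
\begin{equation}\label{eqn:delta}
0\le\kappa-a_t\le\beta/2\qquad\text{for }0<t<\delta .
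\end{equation}
Write $\omega_t=\theta_t+\ddbar\varphi_t$ with $\sup_X\varphi_t=0$, and define $F_t$ by the first equation below. Then $\ric(\omega_t)=-\eta-\ddbar F_t$, so the cscK condition is the second equation:
\begin{equation}\label{eqn:cscK}
\omega_t^n=V_te^{F_t}\nu,\qquad \Delta_{\omega_t}F_t=a_t-\tr_{\omega_t}\eta .
\end{equation}
The following is \cite[Theorem 2.1]{GJSS}. It will be proved in \S\ref{sec:entropy} and \S\ref{sec:Linfty}.

\begin{theorem}\label{thm:tech}
For all $t\in(0,\delta)$ we have $\|\varphi_t\|_{L^\infty(X)}+\|F_t\|_{L^\infty(X)}\le C$.
\end{theorem}

From now on we fix $t\in(0,\delta)$ and drop it from $\omega_t,\varphi_t,F_t,V_t,a_t$. Let $\mu=\omega^n/V=e^F\nu$, a probability measure.

The next construction will be used three times. Given a smooth function $h>0$, let $u_h$ be the solution in (B) with density
\begin{equation}\label{eqn:density}
g=A^{-1}h^ne^F,\qquad A=\int_Xh^n\,d\mu .
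\end{equation}
Then $(\theta_t+\ddbar u_h)^n=A^{-1}h^n\omega^n$, and the arithmetic-geometric mean inequality gives
\begin{equation}\label{eqn:aux}
\Delta_\omega(u_h-\varphi)=\tr_\omega(\theta_t+\ddbar u_h)-n\ \ge\ nA^{-1/n}h-n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorem \ref{thm:tech}]
Fix $x\in X$ and write $B_R=B_\omega(x,R)$. Since $\omega$ is smooth and $\alpha>2n$, the number
\[
I=\inf_{0<R\le1}R^{-\alpha}\mu(B_R)
\]
is positive. We must bound it from below uniformly. Choose $r\in(0,1]$ such that $m:=\mu(B_r)\le2Ir^\alpha$. Then
\begin{equation}\label{eqn:doubling}
\mu(B_{r/2})\ge I(r/2)^\alpha\ge2^{-\alpha-1}m .
\end{equation}

Take a smooth $h$ with $1\le h\le m^{-2/\alpha}$, equal to $m^{-2/\alpha}$ on $B_{r/2}$ and to $1$ outside $B_r$. Then $\int_Xh^{\alpha/2}d\mu\le2$, so $1\le A\le2$. With $p=\frac{\alpha}{2n}>1$, the density \eqref{eqn:density} satisfies
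\[
\int_Xg^p\,d\nu\le\int_Xh^{\alpha/2}e^{(p-1)F}d\mu\le C
\]
by Theorem \ref{thm:tech}. By (B), Theorem \ref{thm:tech} and \eqref{eqn:aux}, the function $v=u_h-\varphi$ therefore satisfies
\[
|v|\le C,\qquad \Delta_\omega v\ge\tfrac12h-n .
\]
Let $\rho=\max\{r-d_\omega(x,\cdot),0\}$. Integrating by parts and completing the square,
\[
\int_X\rho^2e^v\Delta_\omega v\,d\mu
=-\int_Xe^v\big(\rho^2|\nabla v|^2+2\rho\operatorname{Re}\langle\nabla\rho,\nabla v\rangle\big)d\mu
\le\int_Xe^v|\nabla\rho|^2d\mu .
\]
Almost everywhere, $\rho$ and $|\nabla\rho|$ are at most $1$ on $B_r$ and vanish outside it. Also $\rho\ge r/2$ on $B_{r/2}$. Hence
\[
\frac{r^2}4\,m^{-2/\alpha}\mu(B_{r/2})\le\int_X\rho^2h\,d\mu\le C\int_X\big(|\nabla\rho|^2+\rho^2\big)d\mu\le Cm .
\]
By \eqref{eqn:doubling} this gives $r^\alpha\le Cm$, so $I\ge m/(2r^\alpha)\ge C^{-1}$. This is the volume estimate in \eqref{eqn:main}.

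As $\mu(X)=1$, it follows that $(X,\omega)$ contains at most $CR^{-\alpha}$ disjoint balls of radius $R\le1$. A minimizing geodesic of length $D$ carries the centers of at least $D/2$ disjoint unit balls, so the diameter is at most $2C$. Precompactness now follows from Gromov's criterion \cite[Proposition 5.2]{Gro}.
\end{proof}

\section{The entropy bound}\label{sec:entropy}

\begin{prop}\label{prop:entropy}
We have $\displaystyle\int_X|F|\,d\mu+\int_X(-\varphi)\,d\mu\le C$.
\end{prop}

We join $\theta_t$ to $\omega$ by an $\varepsilon$-geodesic with $\varepsilon=1$. Dots denote derivatives in $s$.

\smallskip
\noindent\textbf{(C)} (Chen \cite{Ch1}; see also \cite[Theorem 1.1]{GL}.) \emph{There is a smooth function $\psi_s(x)$ on $X\times[0,1]$ with $\psi_0=0$ and $\psi_1=\varphi$, such that the forms $\sigma_s=\theta_t+\ddbar\psi_s$ are K\"ahler and}
\begin{equation}\label{eqn:path}
\big(\ddot\psi_s-|\nabla\dot\psi_s|^2_{\sigma_s}\big)\,\mu_s=\nu,\qquad\text{\emph{where} }\mu_s=\sigma_s^n/V .
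\end{equation}

\noindent Indeed, on the product of $X$ with the annulus $\{w\in\mathbb C/i\mathbb Z:0\le s=\operatorname{Re}w\le1\}$, this is the nondegenerate Dirichlet problem for $(\theta_t+\ddbar\psi)^{n+1}=\frac{n+1}4V\nu\wedge i\,dw\wedge d\bar w$. It has the subsolution $s\varphi+\Lambda s(s-1)$ for large $\Lambda$, and hence a smooth solution. By uniqueness, the solution does not depend on $\operatorname{Im}w$. We need no estimate on $\psi$.

In this section, traces, gradients, Laplacians and curvatures refer to $\sigma_s$. For a real $(1,1)$-form $\chi$ we write $\chi(\nabla f,\nabla f)=\langle\chi,i\partial f\wedge\bar\partial f\rangle$. Put $f_s=\dot\psi_s$ and $\mu_s=e^{G_s}\nu$, so that $\mu_1=\mu$ and $G_1=F$. Consider the three integrals
\[
H(s)=\int_XG\,d\mu_s,\qquad j(s)=\int_Xf\,(\tr\eta-a)\,d\mu_s,\qquad b(s)=\int_Xf\,d\mu_s .
\]
Here $H$ is the entropy, $j$ is the slope of the $J$-functional of $\eta$, and $H'+j$ is the slope of the $K$-energy. Since $\dot G=\Delta f$ and $\dot\mu_s=(\Delta f)\mu_s$, we have
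\begin{equation}\label{eqn:Hprime}
H'=\int_X(1+G)\Delta f\,d\mu_s=\int_Xf\,\Delta G\,d\mu_s .
\end{equation}

\begin{lemma}\label{lem:convex}
On $[0,1]$ we have $b'=1$, $\ j'\ge-a$ and $(H'+j)'\ge-a$.
\end{lemma}

\begin{proof}
By \eqref{eqn:path}, $b'=\int_X(\dot f+f\Delta f)\,d\mu_s=\int_X(\dot f-|\nabla f|^2)\,d\mu_s=1$.

Let $\chi$ be a closed real $(1,1)$-form independent of $s$. We have $(\tr\chi)\,\sigma_s^n=n\chi\wedge\sigma_s^{n-1}$ and
\[
n(n-1)\,\chi\wedge i\partial f\wedge\bar\partial f\wedge\sigma_s^{n-2}=\big(|\nabla f|^2\tr\chi-\chi(\nabla f,\nabla f)\big)\sigma_s^n .
\]
Integration by parts and \eqref{eqn:path} then give
\begin{equation}\label{eqn:variation}
\begin{split}
\frac d{ds}\int_Xf\tr\chi\,d\mu_s
&=\int_X\dot f\tr\chi\,d\mu_s+\frac{n(n-1)}V\int_Xf\,\chi\wedge\ddbar f\wedge\sigma_s^{n-2}\\
&=\int_X\tr\chi\,d\nu+\int_X\chi(\nabla f,\nabla f)\,d\mu_s .
\end{split}
\end{equation}
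Taking $\chi=\eta\ge0$, we get
\begin{equation}\label{eqn:j}
j'\ge\int_X\eta(\nabla f,\nabla f)\,d\mu_s-a\ge-a .
\end{equation}

To differentiate \eqref{eqn:Hprime}, we use \eqref{eqn:variation} with $\chi=\ddbar G$. The dependence of this form on $s$ adds the term $\int_Xf\Delta\dot G\,d\mu_s=\int_X(\Delta f)^2d\mu_s$. Thus
\[
H''=\int_X\Delta G\,d\nu+\int_X\big((\Delta f)^2+(\ddbar G)(\nabla f,\nabla f)\big)d\mu_s .
\]
The first integral equals $\int_Xe^{-G}\Delta G\,d\mu_s=\int_X|\nabla G|^2d\nu\ge0$. Adding the first inequality in \eqref{eqn:j} and using $\eta+\ddbar G=-\ric(\sigma_s)$, we obtain
\[
H''+j'+a\ge\int_X\big((\Delta f)^2-\ric(\nabla f,\nabla f)\big)d\mu_s=\int_X|\bar\partial\nabla^{1,0}f|^2d\mu_s\ge0 .
\]
The equality is the integrated Bochner formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Put $E=\int_X(-\varphi)\,d\mu\ge0$. By Jensen's inequality and (A),
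\begin{equation}\label{eqn:jensen}
\beta E-H(1)=\int_X(-\beta\varphi-F)\,d\mu\le\log\int_Xe^{-\beta\varphi}d\nu\le C .
\end{equation}

Next we estimate the initial slope $j(0)$. By \eqref{eqn:path}, $\psi_s$ is convex in $s$, so $f_0\le\varphi\le f_1$. In particular $f_0\le0$, and $-b(0)=1-b(1)\le1+E$. Since $\tr_{\theta_t}\eta\le\kappa$, the choice \eqref{eqn:delta} gives
\begin{equation}\label{eqn:slope}
-j(0)=\int_X(-f_0)(\tr_{\theta_t}\eta-a)\,d\mu_0\le(\kappa-a)(-b(0))\le\frac\beta2(1+E).
\end{equation}

At the other end of the path, \eqref{eqn:Hprime} and the cscK equation \eqref{eqn:cscK} give $H'(1)+j(1)=0$. Lemma \ref{lem:convex} therefore yields
\[
H'(s)+j(s)\le a(1-s),\qquad j(s)\ge j(0)-as .
\]
Subtracting, $H'(s)\le a-j(0)$ for all $s$. By Lemma \ref{lem:rank} we have $H(0)\le C$ and $a\le n$, so
\[
H(1)\le H(0)+a-j(0)\le C+\frac\beta2E .
\]
Together with \eqref{eqn:jensen}, this bounds $E$, and then $H(1)$, from above. Finally, $|F|e^F\le Fe^F+1$, so $\int_X|F|\,d\mu\le H(1)+1$.
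\end{proof}

\begin{remark}\label{rem:existence}
The existence of $\omega_t$ does not require the $J$-equation either. Lemma \ref{lem:convex}, \eqref{eqn:jensen} and \eqref{eqn:slope} hold for every K\"ahler potential $\varphi$ of $\theta_t$ with $\sup_X\varphi=0$. They show that the $K$-energy of $\varphi$, which equals $H(1)-H(0)+\int_0^1j\,ds$, is at least $\frac\beta2E-C$. Since $E$ dominates Aubin's functional $I(\varphi)$, the $K$-energy is proper whenever \eqref{eqn:delta} holds, and \cite{CC} provides a cscK metric. Uniqueness plays no role in our estimates.
\end{remark}

\section{From entropy to bounds on the potential and the volume form}\label{sec:Linfty}

We now prove Theorem \ref{thm:tech} by two applications of \eqref{eqn:aux} and the maximum principle.

\smallskip
\noindent\emph{The bound for $\varphi$ and the upper bound for $F$.}
Define $h$ by
\[
h^n=\sqrt{1+F^2}-\varphi ,
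\]
and let $u=u_h$. Proposition \ref{prop:entropy} gives $1\le A\le C$. Put $\varepsilon=\beta/3$ and consider
\[
\Psi=F-\varphi+\varepsilon(u-\varphi).
\]
By \eqref{eqn:cscK}, $\Delta_\omega(F-\varphi)=a-n+t\tr_\omega\theta\ge-n$. With \eqref{eqn:aux}, this gives
\[
\Delta_\omega\Psi\ge\varepsilon nA^{-1/n}h-2n .
\]
Hence $h^n\le(2/\varepsilon)^nA\le C$ at a maximum point of $\Psi$. As $u\le0$ and $\varphi\le0$, we have $\Psi\le F-2\varphi\le2h^n$. So $\Psi\le C$ on $X$, and therefore
\begin{equation}\label{eqn:upper}
F\le C-\tfrac\beta3\,u .
\end{equation}
By (A) it follows that $\int_Xe^{3F}d\nu\le C$. Applying (B) to the first equation in \eqref{eqn:cscK}, we get $\|\varphi\|_{L^\infty}\le C$.

The density \eqref{eqn:density} of $u$ now satisfies $g\le(C+|F|)e^F\le C(1+e^{3F/2})$, so it is bounded in $L^2(\nu)$. By (B) again, $\|u\|_{L^\infty}\le C$, and \eqref{eqn:upper} gives $F\le C$.

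\smallskip
\noindent\emph{The lower bound for $F$.}
This time take $h=e^{-F/n}$ and $u=u_h$. Then $A=1$ and $g=1$, so $\|u\|_{L^\infty}\le C$ by (B). From \eqref{eqn:cscK} and \eqref{eqn:aux},
\[
\Delta_\omega\big(F-(u-\varphi)\big)\le a+n-ne^{-F/n}\le2n-ne^{-F/n}.
\]
At a minimum point of $F-(u-\varphi)$ we thus have $F\ge-n\log2$. Consequently,
\[
F\ge-n\log2-\osc_X(u-\varphi)\ge-C\qquad\text{on }X .
\]
This proves Theorem \ref{thm:tech}, and with it Theorem \ref{thm:main}.\qed

\end{document}
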